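\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Complete control of coupling parameters in spinor alkali gases by magnetic pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a periodic train of magnetic $\pi$ pulses can give all $s$-wave scattering lengths of an alkali hyperfine level independently prescribed real values, while the two-body loss and the violation of spin-rotational symmetry stay below any tolerance. Symmetry-preserving radio-frequency dressing has so far been confined to a curve in the plane of the two spin-1 scattering lengths. The present protocol covers the whole plane and leaves the spin-1 level exactly degenerate. It applies to any nuclear spin, and yields $SU(n)$ symmetric interactions of either sign and any strength. The derivation includes all Floquet channels and holds for generic finite-range potentials. Explicit formulas are given for $^{41}$K and $^{7}$Li.
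\end{abstract}

\maketitle

Ultracold atoms with spin realize many-body systems whose magnetic order is decided by a few coupling constants. For atoms of spin $f$ in zero field these are the scattering lengths $a_F$ in the channels of even total spin $F\le 2f$ \cite{Ho,SKU}. Their differences select the phase of a spinor condensate, and their equality gives the $SU(n)$ symmetry behind proposals for spin liquids \cite{Hermele}. One would therefore like to vary each $a_F$ separately without spoiling rotational invariance. Magnetic Feshbach resonances \cite{Chin} do not allow this, even in schemes that control several scattering lengths at once \cite{Zhang}, because the bias field selects an axis. An axis is also selected in resonances induced by microwaves \cite{Papoular} or by a modulated field \cite{Smith,Guthmann}, and in spinor gases with a driven quadratic Zeeman term \cite{Fujimoto}.

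Cheianov and Chudnovskiy \cite{CC} proposed to renormalize the hyperfine constant with fast radio-frequency pulses instead. For $f=1$ they found resonances in $a_0$ and $a_2$, and isolated pulse strengths at which the induced quadratic Zeeman splitting vanishes. Since both lengths depend on one renormalized constant, the accessible couplings form a curve. Their collision was treated at leading order in the inverse driving frequency, which omits the absorption of drive quanta. The extension to higher spin and to $SU(n)$ symmetry was left open.

Here we show that every set of real scattering lengths is accessible, for any nuclear spin, with the loss and the anisotropy under control. We modulate the spacing of the pulses, so that the hyperfine splitting oscillates while remaining a scalar. Each tone of the modulation produces a resonance in one channel $F$. Two known ingredients enter: the isotropic scaling of spin couplings in zero-field NMR, due to Llor {\it et al.} \cite{Llor}, and the modulation-induced resonance of Smith \cite{Smith}, whose loss vanishes with the modulation amplitude. With several tones two new difficulties arise. One tone dissociates the molecule addressed by another, and multiphoton resonances of high order become dense. We remove the first by a hierarchy of amplitudes and the second by analytic continuation in the hyperfine splitting.

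We begin with the $s$-wave collision of two identical atoms of nuclear spin $I$. In units $\hbar=2\mu=1$, where $\mu$ is the reduced mass,
\begin{equation}
H=-\partial_r^2+V(r)+\sum_{i=1,2}\left[A\,{\bf I}_i+{\bf h}(t)\right]\cdot{\bf S}_i .
\label{H}
\end{equation}
Here $V=V_sP_s+V_tP_t$, and $P_{s,t}$ project on the electron singlet and triplet. The potentials are real and bounded, and vanish beyond an arbitrary radius $R$. The zero-range model of Ref.~\cite{CC} is treated below, together with the examples. As in that work, the nuclear Zeeman coupling and the dipolar interaction are neglected.

Let $H_{s,t}=-\partial_r^2+V_{s,t}$ have finite scattering lengths $a_{s,t}$ and zero-energy solutions $u_{s,t}\to r-a_{s,t}$. We assume that $H_s$ has a normalized bound state $\phi$ of energy $-B$, that no other level of $H_s$ or $H_t$ lies at $-B$, $-2B$ or $-3B$, and that
\begin{equation}
\beta_1=\langle\phi|u_t\rangle\neq0,\qquad
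\beta_2=\langle\phi|(H_t+B)^{-1}|\phi\rangle\neq0 .
\label{generic}
\end{equation}
Given the bound state, these conditions exclude only accidental coincidences. We consider the level $f=I-1/2$, denote its number of channels by $d$, and write $P_F$ for the projector on channel $F$. Minus the matrix of elastic scattering amplitudes is denoted by $\hat a(E)$. At threshold it is the matrix of scattering lengths. Our main result is the following.

{\it For any real numbers $a_F^*$ and any $\eta>0$ there are an energy $E_*>0$ and a periodic sequence of $\pi$ pulses such that, at all collision energies below $E_*$,}
\begin{equation}
\Big\|\hat a(E)-\sum_F a_F^*P_F\Big\|<\eta
\label{main}
\end{equation}
{\it in a fixed unit of length. The dressed atomic level is split by less than $\eta E_*$. For $f=1$ and instantaneous pulses it is exactly degenerate.}

Equation (\ref{main}) bounds the anisotropic and the absorptive parts of $\hat a$. By unitarity, the two-body loss coefficient is then at most of order $\hbar\eta/\mu$.

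We first need some properties of the undriven problem with a reduced hyperfine splitting $\Delta$. Let $N=0,1,2$ count the atoms in the level $I+1/2$, so that $\sum_i{\bf I}_i\cdot{\bf S}_i=(I+\frac12)N-(I+1)$, and put
\begin{equation}
H_0=-\partial_r^2+V+\Delta N .
\end{equation}
We use a real spin basis and fix an even $F\le2f$ and its projection. This sector contains one entrance state $|e\rangle$ with $N=0$ and one electron singlet $|s\rangle$. From $P_s=\frac14-{\bf S}_1\cdot{\bf S}_2$ and the projection theorem,
\begin{equation}
p_F=\langle s|e\rangle^2=\frac{2I(2I+1)-F(F+1)}{2(2I+1)^2},
\end{equation}
so that $0<p_F<1$. Furthermore,
\begin{equation}
N|s\rangle=\bar n|s\rangle+\frac{({\bf I}_1-{\bf I}_2)\cdot({\bf S}_1-{\bf S}_2)}{2I+1}|s\rangle ,
\end{equation}
with $\bar n=(2I+2)/(2I+1)$. The last term is a triplet of squared norm $q_F=[4I(I+1)-F(F+1)]/(2I+1)^2$. The state $\phi|s\rangle$ therefore continues to a bound state $\phi_F$ with binding energy
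\begin{equation}
B_F=B-\bar n\Delta+\beta_2q_F\Delta^2+O(\Delta^3).
\label{BF}
\end{equation}
Let $u_F$ be the zero-energy solution that tends to $(r-a_F^{\rm bg})|e\rangle$, and define
\begin{equation}
C=[N,V],\qquad g_F=\langle\phi_F|C|u_F\rangle .
\end{equation}
At $\Delta=0$ one has $u_F=(u_sP_s+u_tP_t)|e\rangle$. Using $N|e\rangle=0$ and $\langle\phi|V_s-V_t|u_t\rangle=-B\beta_1$, we obtain
\begin{equation}
g_F^2\big|_{\Delta=0}=\bar n^2p_FB^2\beta_1^2\neq0 .
\label{g}
\end{equation}

Let $G(E)$ be the outgoing Green function of $H_0$, restricted to $0\le r\le R$. It solves an ordinary differential equation on a finite interval, with boundary conditions linear in the channel wave numbers. Away from its singular energies it is thus H\"older continuous in $E$ and $\Delta$ with exponent $1/2$. At $\Delta=0$ the only real singular energies are the bound levels of $H_s$ and $H_t$.

By continuity we can fix a small $\Delta_0>0$ at which two properties hold. ({\bf a}) The $B_F$ are all distinct and all $g_F\neq0$. ({\bf b}) In sector $F$, the function $G$ is regular at the energies
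\begin{equation}
0,\quad \pm B_{F'},\quad -B_F\pm B_{F'},\quad -B_F\pm B_{F'}\pm B_{F''},
\label{list}
\end{equation}
apart from the simple pole at $-B_F$ itself. Property (a) follows from Eqs.~(\ref{BF}) and (\ref{g}). Property (b) holds because the listed energies lie near $B$, $0$, $-B$, $-2B$ or $-3B$, where the only singularity is that pole.

We now describe the protocol. The field term in Eq.~(\ref{H}) commutes with $V$. It is removed exactly in the frame that rotates with the electron spins, where the hyperfine term of each atom becomes $A\,{\bf I}\cdot{\cal O}(t){\bf S}$ with a rotation matrix ${\cal O}(t)$. An isotropic time average must have the form $\chi A\,{\bf I}\cdot{\bf S}$, and $-1\le{\rm tr}\,{\cal O}\le3$ gives $-1/3\le\chi\le1$ \cite{Llor}. Fast isotropic averaging alone thus offers one parameter, whatever the pulse shapes.

Our elementary cell consists of $\pi$ pulses about $x,z,x,z$, as in the XY4 sequence \cite{Maudsley}. It takes ${\cal O}$ through the unit matrix and the three matrices
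\begin{equation}
{\rm diag}(1,-1,-1),\ \ {\rm diag}(-1,1,-1),\ \ {\rm diag}(-1,-1,1).
\nonumber
\end{equation}
We spend a fraction $(1+3\chi)/4$ of the cell in the first frame and $(1-\chi)/4$ in each of the others. The average of ${\cal O}$ is then $\chi$ times the unit matrix. An interval $T$ is divided into $J$ equal cells. In each cell we take $\chi$ to be the cell average of
\begin{equation}
\chi(t)=\frac{\Delta+\dot\theta(t)}{A(I+\frac12)},\qquad
\theta(t)=2\sum_F\epsilon_F\sin\nu_Ft ,
\label{chi}
\end{equation}
where the $\nu_F$ are multiples of $2\pi/T$. For small $\Delta$ and $\epsilon_F$ this lies in the allowed range, for either sign of $A$. The interval is then repeated twice, with the pulse axes cyclically permuted each time. The full period is $3T$.

For $f=1$ this sequence produces no Zeeman splitting of any order. Let $w$ be the one-atom propagator over the first interval, and let ${\cal R}$ be the rotation of the total atomic spin that permutes the axes. Since ${\cal R}^3=1$, the propagator over a period is
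\begin{equation}
({\cal R}^2w{\cal R}^{-2})({\cal R}w{\cal R}^{-1})\,w=({\cal R}^{-1}w)^3 .
\end{equation}
Each product $I_aS_a$, and hence $w$, commutes with the $\pi$ rotations of the total spin about $x$, $y$ and $z$. The three Cartesian states of a spin-1 level belong to the three nontrivial joint eigenspaces of these rotations. The operator ${\cal R}^{-1}w$ permutes these eigenspaces and commutes with its own cube. Their quasienergies therefore coincide, for any $T$, $J$ and choice of $\chi$ in the cells.

We next formulate the driven collision exactly. In the basis of the Floquet states of the free atoms, the Hamiltonian is $-\partial_r^2+W+\tilde V(r,t)$. Here $W$ is the constant matrix of quasienergies, and $\tilde V$ is periodic and vanishes for $r>R$. We expand $\psi=\sum_\omega\psi_\omega(r)e^{i\omega t}$, with $\omega$ running over all multiples of $2\pi/3T$, and define
\begin{equation}
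{\cal L}=-\partial_r^2+W+\tilde V-i\partial_t-E
\end{equation}
on $0\le r\le R$. The boundary conditions are $\psi_\omega(0)=0$ and
\begin{equation}
\psi'_\omega(R)=-K\psi_\omega(R),\qquad K=\sqrt{W+\omega-E},
\label{bc}
\end{equation}
where ${\rm Re}\,K\ge0$ and ${\rm Im}\,K\le0$. The norm is $\|\psi\|^2=\sum_\omega\int_0^R|\psi_\omega|^2dr$.

An incident wave in state $|e\rangle$ corresponds to the source $x=\delta(r-R)|e\rangle$ in the harmonic $\omega=0$, that is, to adding $|e\rangle$ to the right side of the boundary condition. For $\psi={\cal L}^{-1}x$, matching to free waves gives
\begin{equation}
\langle e'|\psi_0(R)\rangle=\delta_{e'e}\,e^{ikR}\frac{\sin kR}{k}-e^{i(k+k')R}\,a_{e'e},
\label{amp}
\end{equation}
where $k$ and $k'$ are the wave numbers in the two entrance states.

We first solve the problem in which the pulses are replaced by the scalar coupling $\chi(t)A\,{\bf I}\cdot{\bf S}$, and return to finite $J$ afterwards. Then $F$ is conserved, $W=\Delta N$, and
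\begin{equation}
\tilde V=e^{i\theta N}Ve^{-i\theta N}=V+U .
\end{equation}
We set $E=0$ and write ${\cal L}={\cal L}_0+U$. The block of ${\cal L}_0^{-1}$ in the harmonic $\omega$ is $G(-\omega)$, and Eq.~(\ref{amp}) reduces to $a_F=R-\langle e|\psi_0(R)\rangle$.

Rank the channels by increasing $B_F$, with ranks $j_F=0,\dots,d-1$, and choose
\begin{equation}
\epsilon_F=\epsilon^{1+j_F/2d},\qquad T\ge\epsilon^{-3},\qquad \epsilon\to0 .
\label{hier}
\end{equation}
The more deeply bound molecules are thus driven more weakly. Note that $\epsilon^3/\epsilon_F^2\le\epsilon^{1/d}$. The frequencies will satisfy $\nu_F=B_F+O(\epsilon^2)$. We have $U=U_1+U_2+O(\epsilon^3)$, with
\begin{align}
U_1&=\sum_F\epsilon_F\left(e^{i\nu_Ft}-e^{-i\nu_Ft}\right)C,\nonumber\\
U_2&=-\tfrac12\theta^2[N,C].
\end{align}

Perturbation theory in $U$ cannot be used as it stands, since high harmonics come arbitrarily close to molecular levels. We therefore let $\Delta$ be complex, near $\Delta_0$ and with ${\rm Im}\,\Delta=-\gamma<0$. We claim that, for small $\epsilon$ and in all spin sectors,
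\begin{equation}
\|{\cal L}^{-1}\|\le{\rm const}/\gamma ,
\label{apriori}
\end{equation}
where the constant is independent of $\epsilon$ and $T$.

To see this, note that $U$ is Hermitian and ${\rm Im}\,K\le0$, so that
\begin{equation}
-{\rm Im}\,\langle\psi|{\cal L}|\psi\rangle\ge\gamma\langle\psi|N|\psi\rangle\ge\tfrac12\gamma\|N\psi\|^2 .
\label{diss}
\end{equation}
Consider the auxiliary operator ${\cal L}_0-iN$ for $\gamma\ge0$. By the same inequality, a null vector of one of its blocks obeys $N\psi=0$. It thus vanishes or has the form $y(r)|e\rangle$. Applying $N$ to its equation gives $(V_s-V_t)\,y\,NP_s|e\rangle=0$, and $NP_s|e\rangle\ne0$ because $0<p_F<1$. So $y$, which solves a second-order linear equation, vanishes on a set of positive measure, and hence identically.

Every block is therefore invertible. The inverses are continuous in $\omega$ and $\Delta$. They tend to zero for $|\omega|\to\infty$, because the free kernel is bounded by $1/|K|$. It follows that $({\cal L}_0-iN)^{-1}$ is compact and uniformly bounded. Since $\|U\|=O(\epsilon)$, we obtain
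\begin{equation}
\|\psi\|\le{\rm const}\left(\|{\cal L}\psi\|+\|N\psi\|\right).
\end{equation}
Equation (\ref{diss}) gives $\|N\psi\|^2\le2\|\psi\|\|{\cal L}\psi\|/\gamma$. Together with the Fredholm alternative, these two inequalities prove Eq.~(\ref{apriori}). In particular, $a_F(\Delta)$ is analytic for $\gamma>0$, and Eq.~(\ref{diss}) shows that ${\rm Im}\,a_F\le0$ there.

We now evaluate $a_F$ at the single point $\Delta=\Delta_0-i\epsilon^3$. Because $\theta(t)$ is odd, ${\cal L}$ is symmetric with respect to the bilinear form $(\psi,\xi)=\sum_\omega\int_0^R\psi_\omega^{\rm T}\xi_\omega\,dr$. The static quantities are continued analytically to the complex $\Delta$. We separate the resonant pole,
\begin{equation}
{\cal L}_0^{-1}=\frac{b\,(b,\cdot)}{\delta}+{\cal G},\qquad b=\phi_Fe^{i\nu_Ft},
\end{equation}
where $\delta=\nu_F-B_F(\Delta)$. As a trial function we take
\begin{align}
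\psi_{\rm tr}&={\cal L}_0^{-1}(x-\sigma)=u_F+c\,b-{\cal G}\sigma,\nonumber\\
\sigma&=U_1u_F+c\left(U_1+U_2-U_1{\cal G}U_1\right)b .
\label{trial}
\end{align}
These expressions involve ${\cal G}$ only within $O(\epsilon^2)$ of the energies (\ref{list}). By property (b), it is bounded there uniformly in $\epsilon$.

Consistency of the first line requires $c\,\delta=-(b,\sigma)$. Since $(b,U_1u_F)=\epsilon_Fg_F$ and $(b,U_1b)=0$, this gives
\begin{equation}
c=-\frac{\epsilon_Fg_F}{\delta+\Sigma},\qquad
\Sigma=\big(b,[U_2-U_1{\cal G}U_1]\,b\big).
\end{equation}
The tones are distinct, so $\Sigma=\sum_{F'}\epsilon_{F'}^2s_{FF'}$ with
\begin{align}
s_{FF'}={}&\big(\phi_F,\,C\,[G(\nu_{F'}-\nu_F)+G(-\nu_{F'}-\nu_F)]\,C\phi_F\big)\nonumber\\
&-\big(\phi_F,[N,C]\phi_F\big).
\label{s}
\end{align}
Let $s^0_{FF'}$ be the value of this expression at $\Delta=\Delta_0$ with every tone set equal to its binding energy. H\"older continuity gives $s_{FF'}=s^0_{FF'}+O(\epsilon)$.

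For $j_{F'}\le j_F$ both energies in $s^0_{FF'}$ are at or below threshold, so $s^0_{FF'}$ is real and only shifts the level. For $j_{F'}>j_F$ the tone $F'$ can dissociate the molecule $F$, and $s^0_{FF'}$ is complex. These terms, however, carry the weight $\epsilon_{F'}^2\le\epsilon^{1/d}\epsilon_F^2$. This is the purpose of the hierarchy (\ref{hier}).

We may assume $a_F^*\ne a_F^{\rm bg}$, after a shift of the target that is small compared with $\eta$. We choose
\begin{equation}
\nu_F=B_F-\sum_{j_{F'}\le j_F}\epsilon_{F'}^2s^0_{FF'}
+\frac{\epsilon_F^2g_F^2}{a_F^{\rm bg}-a_F^*},
\label{tuning}
\end{equation}
with the right side evaluated at $\Delta_0$ and rounded to a multiple of $2\pi/T$. The rounding, the imaginary part of $\Delta$ and the replacement of $s$ by $s^0$ each change $\delta+\Sigma$ by $O(\epsilon^3)$. Hence
\begin{equation}
\delta+\Sigma=\frac{\epsilon_F^2g_F^2}{a_F^{\rm bg}-a_F^*}\left[1+O(\epsilon^{1/d})\right],
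\label{den}
\end{equation}
and both $c$ and $\|\psi_{\rm tr}\|$ are $O(1/\epsilon_F)$.

The trial function satisfies ${\cal L}\psi_{\rm tr}=x+\rho$, where
\begin{align}
\rho={}&U\psi_{\rm tr}-\sigma\nonumber\\
={}&(U-U_1)u_F+c\,(U-U_1-U_2)b\nonumber\\
&-\left(U{\cal G}\sigma-c\,U_1{\cal G}U_1b\right).
\end{align}
Each of the three terms is $O(\epsilon^2+|c|\epsilon^3)$, so that $\|\rho\|=O(\epsilon^3/\epsilon_F)$. The exact solution is $\psi_{\rm tr}-{\cal L}^{-1}\rho$. Substituting it in $a_F=R-(x,\psi)$ and using the symmetry of ${\cal L}$, we find the exact identity
\begin{equation}
a_F=a_F^{\rm bg}+(u_F,\sigma)+(\psi_{\rm tr},\rho)-(\rho,{\cal L}^{-1}\rho),
\label{Kato}
\end{equation}
which is a Floquet version of Kato's variational identity \cite{Kato}.

Only the term $c\,U_1b$ of $\sigma$ has a harmonic at $\omega=0$, so $(u_F,\sigma)=c\,\epsilon_Fg_F$. The third term of Eq.~(\ref{Kato}) is $O(\epsilon^3/\epsilon_F^2)$. So is the fourth, by Eq.~(\ref{apriori}) with $\gamma=\epsilon^3$. This last estimate accounts for all multiphoton processes of higher order. With Eq.~(\ref{den}) we arrive at
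\begin{equation}
a_F=a_F^{\rm bg}-\frac{\epsilon_F^2g_F^2}{\delta+\Sigma}+O(\epsilon^{1/d})=a_F^*+O(\epsilon^{1/d}),
\label{complex}
\end{equation}
simultaneously for all $F$.

To return to real $\Delta$ we keep the tones fixed and use the argument behind Kolmogorov's inequality for conjugate functions \cite{Koosis}. Similar fractional moments control small denominators in localization theory \cite{AM}. Since ${\rm Im}\,a_F\le0$, the function
\begin{equation}
v_F(\Delta)={\rm Re}\sqrt{i\,[a_F(\Delta)-a_F^*]}
\end{equation}
is harmonic in the half-disc $|\Delta-\Delta_0|<2\epsilon^3$, ${\rm Im}\,\Delta<0$. It satisfies
\begin{equation}
2^{-1/2}|a_F-a_F^*|^{1/2}\le v_F\le|a_F-a_F^*|^{1/2}.
\end{equation}
A nonnegative harmonic function is at least the average of its boundary values with respect to the harmonic measure $m$. Taking $m$ at the point $\Delta_0-i\epsilon^3$, and keeping only the real diameter of the half-disc, we get from Eq.~(\ref{complex})
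\begin{equation}
\int_{\rm diameter}\sum_F|a_F(\Delta)-a_F^*|^{1/2}\,dm(\Delta)=O(\epsilon^{1/2d}).
\end{equation}
By scale invariance, the diameter has a fixed positive harmonic measure. There is therefore a set of real $\Delta$ of positive measure on which
\begin{equation}
\max_F|a_F(\Delta)-a_F^*|=O(\epsilon^{1/d}).
\label{real}
\end{equation}

We can choose $\Delta$ in this set so that ${\cal L}$ is invertible in all spin sectors. Indeed, the compact operator $({\cal L}_0-iN)^{-1}(U+iN)$ continues analytically across the real axis, except at the isolated points where $\Delta+\omega$ or $2\Delta+\omega$ vanishes for some harmonic. By the analytic Fredholm theorem, the unit operator plus an analytic compact family is invertible either nowhere or outside a discrete set \cite{RS}. Equation (\ref{apriori}) excludes the first case, so only countably many $\Delta$ have to be avoided. We now fix $\epsilon$, $T$ and such a $\Delta$, with the error in Eq.~(\ref{real}) below $\eta/2$.

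It remains to restore the pulses. The one-atom Hamiltonian $A\,{\bf I}\cdot{\cal O}(t){\bf S}$ and its scalar counterpart have equal integrals over every cell. The time integral of their difference is thus $O(1/J)$. After an integration by parts, the same holds for the difference of their propagators, uniformly over the period.

The scalar propagator over $3T$ has two distinct eigenvalues, because $\Delta$ is not a harmonic. We can therefore choose the Floquet basis of the pulsed atoms so that $W$ commutes with $N$ and, up to a common energy shift,
\begin{equation}
W=\Delta N+O(1/J),\qquad \tilde V=V+U+O(1/J).
\end{equation}
The matrix $K$ differs from its previous value by $O[(1/J+|E|)^{1/2}]$, uniformly in $\omega$. The operator ${\cal L}$ is invertible and its inverse has bounded boundary values. The amplitude (\ref{amp}) is consequently continuous at $1/J=E=0$. Choosing first $E_*$ small and then $J$ large gives Eq.~(\ref{main}) and the bound on the level splitting. This completes the proof.

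The pulses need not be instantaneous. A duration $\tau$ adds $O(J\tau)$ to the integrated difference of the Hamiltonians. For sufficiently short pulses of finite amplitude, all statements therefore persist except the exactness of the spin-1 degeneracy.

As an illustration we take the zero-range model of Ref.~\cite{CC}, with $\psi'(0)=-(P_s/a_s+P_t/a_t)\psi(0)$. The derivation applies with $R=0$. The operators now act on the boundary values, $V$ stands for $-P_s/a_s-P_t/a_t$, and ${\cal L}_0=K+V$. The one other change is in the proof of Eq.~(\ref{apriori}). There the damping $N$ is replaced by $N(1+|\omega|)^{-1/2}$, since $-{\rm Im}\,K\ge{\rm const}\,\gamma N(1+|\omega|)^{-1/2}$.

For $a_s>0$ we have $B=a_s^{-2}$, $\phi=\sqrt{2/a_s}\,e^{-r/a_s}$ and $u_t=r-a_t$. Elementary integration gives
\begin{equation}
\beta_1=\sqrt{2a_s}\,(a_s-a_t),\qquad
\beta_2=\frac{a_s^2\,(3a_t-a_s)}{4\,(a_t-a_s)} .
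\end{equation}
Our assumptions thus hold for all $a_s>0$ and $a_t\neq0$, unless $a_s/a_t$ equals $1$, $\sqrt2$, $\sqrt3$ or $3$. Even the values $\sqrt2$ and $\sqrt3$ are harmless. A level at $-kB$, with $k=2$ or $3$, rises with $\Delta$ at a rate $\langle N\rangle\le2$. The nearby energies in the list (\ref{list}) rise at the rate $k\bar n>2$, so property (b) still holds.

For spin-1 atoms, $p_0=3/8$, $p_2=3/16$ and $\bar n=5/4$. Two tones suffice, with amplitudes $\epsilon$ and $\epsilon^{5/4}$. For small $\Delta_0$ the resonance formula (\ref{complex}) becomes
\begin{align}
a_F&\simeq p_Fa_s+(1-p_F)a_t-\ell_F\frac{\epsilon_F^2B}{\delta_F},\nonumber\\
\ell_F&=\frac{25}{8}\,p_F\frac{(a_s-a_t)^2}{a_s},
\end{align}
where $\delta_F$ is the detuning of tone $F$ from the shifted level. We insert the parameters of Ref.~\cite{CC}, in atomic units.

For $^{41}$K, with $a_s=85.5$ and $a_t=60.5$, the tones lie near $12$~MHz. The background lengths are $69.9$ and $65.2$ for $F=0$ and $2$, and $\ell_0\approx8.6$, $\ell_2\approx4.3$. For $^7$Li, with $a_s=35.5$ and $a_t=-17.0$, the tones lie near $0.41$~GHz. The background lengths are $2.7$ and $-7.2$, and $\ell_0\approx91$, $\ell_2\approx45$. Both isotopes satisfy our assumptions, so the entire $(a_0,a_2)$ plane is available for each. For example, $^7$Li can be made repulsive and taken from ferromagnetic to polar coupling at any fixed mean interaction, through the $SU(3)$ point $a_0=a_2$.

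The level $f=I+1/2$ can be controlled too, since a reversal of the sign of $\chi$ makes it the lower one. We then let $N$ count the atoms in the level $I-1/2$. The coefficient $q_F$ is unchanged, while $\bar n=2I/(2I+1)$ and
\begin{equation}
p_F=\frac{(2I+1)(2I+2)-F(F+1)}{2(2I+1)^2}.
\end{equation}
The proof goes through for all channels with $F\le2I$. For fermions these are all the channels. For bosons there is also $F=2I+1$, which is a pure triplet and keeps the scattering length $a_t$. Its block of ${\cal L}$ is invertible if $T$ is chosen so that no harmonic equals a triplet binding energy. For $I=3/2$ one thus obtains a spin-2 gas with arbitrary $a_0$ and $a_2$, which spans the ferromagnetic, polar and cyclic regimes \cite{Ciobanu}.

Finally, equal targets $a_F^*$ give an $SU(2f+1)$ symmetric interaction of any strength and sign. Provided that their potentials meet the generic assumptions, this means $SU(5)$ for $^{85}$Rb, $SU(7)$ for $^{133}$Cs and $SU(10)$ for $^{40}$K.

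Accuracy has a price. The resonances have widths of order $\epsilon_F^2$, so the window $E_*$, and with it the admissible temperature and density, shrinks with $\eta$. The pulses must be fast on the hyperfine scale, and we do not reduce the large fields required in Ref.~\cite{CC}. The result concerns two-body collisions, and the exponents in Eq.~(\ref{hier}) have not been optimized for an experiment.

In conclusion, a train of $\pi$ pulses with modulated spacing ({\bf i}) sets all scattering lengths of the level $f=I-1/2$ independently to arbitrary real values, ({\bf ii}) keeps the two-body loss and the anisotropy below any tolerance, with all Floquet channels included, and ({\bf iii}) leaves a spin-1 level exactly degenerate at any driving period. Symmetry-preserving control thereby extends from a curve of spin-1 couplings to the full space of couplings for any nuclear spin, including the $SU(n)$ symmetric line.

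\end{document}
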